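\documentclass[11pt]{amsart}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\def\ot{\otimes}
\def\ol{\overline}
\def\hit{\rightharpoonup}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Hom}{{\rm Hom}}

\begin{document}
\title{Denominators of morphisms between Hopf orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be Hopf algebras that are free of finite rank over a discrete
valuation ring. We show that every Hopf algebra map from the generic fibre of $Y$ to that of
$X$ becomes integral after multiplication by $\epsilon(\Lambda)$, where $\Lambda$ generates
the left integrals of $X$. The bound is attained, and requires no commutativity assumption.
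It follows that a Hopf order with semisimple reduction contains all other Hopf orders.
This removes the cosemisimplicity assumption, and all semisimplicity assumptions on the
domain, from Etingof's theorem on the integrality of morphisms between lifted Hopf algebras.
\end{abstract}
\maketitle

\section*{Introduction}
Orders in Hopf algebras were studied by Larson \cite{L1,L2} and, in the language of finite flat
group schemes, by Raynaud \cite{R}. Much less is known about them for Hopf algebras that are
neither commutative nor cocommutative. A semisimple Hopf algebra over a number field need not
have a Hopf order \cite{CM1}, and it has at most finitely many \cite{CM2,M}.

The following problem is basic for reduction modulo primes. Given Hopf orders $X$ and $Y$, how far
can a morphism between their generic fibres be from sending $Y$ into $X$? In particular, when
is there a largest Hopf order? If $X$ is commutative and generically semisimple, the answer is
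classical: the image of $Y$ consists of integral elements, so it lies in the inverse different of
$X$. The trace form gives a similar estimate for two nested orders. In general, two Hopf orders do
not lie in a common order, and both arguments break down.

The closest general result known to us is due to Etingof \cite{E}. A semisimple and cosemisimple
Hopf algebra over an algebraically closed field of positive characteristic lifts to the Witt
vectors \cite{EG}. It is shown in \cite{E}, with the help of geometric invariant theory, that
all morphisms between the generic fibres of two such lifts are integral. The hypotheses force the
residue characteristic to be prime to both dimensions.

Our aim is to solve the problem at all primes, in mixed and in equal characteristic. Let $\dd(X)$
be the image under the counit of the left integrals in $X$. We prove in
Theorem~\ref{th:main} that every Hopf algebra map $f$ from the generic fibre of $Y$ to that of $X$
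satisfies
$$\bigl(\dd(X)+\dd(Y^*)\bigr)f(Y)\subseteq X.$$
A largest Hopf order need not exist (Example~\ref{ex:heis}), but this shows that every
Hopf order $X$ of a semisimple Hopf algebra is largest up to the factor $\dd(X)$.

The idea is to work with the product $Xf(Y)$ instead of the ring generated by $X$ and $f(Y)$.
This product is a lattice, and a quotient module coalgebra of $X\ot Y^{\rm op}$. In
Section~\ref{se:1} we deduce from Skryabin's freeness theorem \cite{Sk} that it is generated, as a
comodule over itself, by one integral. The estimate follows in Section~\ref{se:2}. In
Section~\ref{se:3} we apply it to orders with semisimple reduction.

There is one restriction that should be stated at once: we compare Hopf orders, and do not
construct them. In particular, we prove that a semisimple reduction is unique, but we do not
decide whether \c{S}tefan's finiteness theorem \cite{St} holds without cosemisimplicity.

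\section{The product of two Hopf orders}\label{se:1}
Throughout, $\Oo$ is a discrete valuation ring with uniformizer $\pi$, normalized valuation $v$,
field of fractions $K$ and residue field $k$. For an $\Oo$-module $M$ we write
$M_K=M\ot_\Oo K$, $\ol{M}=M/\pi M$ and $M^*=\Hom_\Oo(M,\Oo)$. We use the notation
$\Delta(h)=h_{(1)}\ot h_{(2)}$, with summation understood. For a linear form $b$ on a coalgebra,
we put $b\hit h=h_{(1)}b(h_{(2)})$.

A Hopf $\Oo$-algebra $X$ is called {\sl finite} if it is free of finite rank. We then say
that $X$ is a {\sl Hopf order} of $X_K$. Recall the following facts about a finite dimensional Hopf
algebra over a field \cite[Ch.~2]{Mo}. Its antipode is bijective. Its left integrals form a
one-dimensional two-sided ideal. It is semisimple if and only if the counit is nonzero on this
ideal.

By Nakayama's Lemma, the antipode of $X$ is bijective, so $X^{\rm op}$ is again a finite
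Hopf $\Oo$-algebra. The left integrals of $X_K$ that lie in $X$ form a module $\Oo\Lambda_X$ of
rank one. We put
$$\dd(X)=\epsilon(\Lambda_X)\Oo.$$
The image of $\Lambda_X$ in $\ol{X}$ is a nonzero left integral. Hence $X_K$ is semisimple if and
only if $\dd(X)\neq 0$, and $\ol{X}$ is semisimple if and only if $\dd(X)=\Oo$.

\subsubsection*{Quotient module coalgebras}
Let $A$ be a finite dimensional Hopf algebra over a field, and $B$ a right coideal subalgebra, that
is, a subalgebra with $\Delta(B)\subseteq B\ot A$. A relative Hopf module is a right $B$-module and
right $A$-comodule $M$ whose coaction satisfies $\rho(mb)=\rho(m)\Delta(b)$. We will use the
following result.

\begin{theorem}[{Skryabin \cite[Theorem 6.1]{Sk}}]\label{th:sk}
Every relative Hopf module is free as a right $B$-module.
\end{theorem}

\begin{lemma}\label{le:gen}
Let $T$ be a finite dimensional Hopf algebra over a field, and $q:T\to C$ a surjective morphism of
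left $T$-module coalgebras.
\begin{enumerate}
\item If $M$ is a nonzero $T$-submodule of $C$ such that $\Delta(M)\subseteq M\ot C$, then $M=C$.
\item If $z\in C$ spans a one-dimensional $T$-submodule, then $C=C^*\hit z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We identify $B=C^*$ with the subalgebra $(\ker q)^\perp$ of $T^*$, and we put
$I=q^{-1}(M)^\perp\subseteq B$. Since $\ker q$ and $q^{-1}(M)$ are left ideals of $T$, we have
$$\Delta(B)\subseteq T^*\ot B,\qquad \Delta(I)\subseteq T^*\ot I.$$
For $a\in I$, $b\in B$ and $m\in M$, we have $(ab)(m)=a(m_{(1)})b(m_{(2)})=0$, so $I$ is a right
ideal of $B$. Thus $B$ is a right coideal subalgebra of $T^{*{\rm cop}}$, and $I$ is a relative
Hopf module. By Theorem~\ref{th:sk}, $\dim I$ is a multiple of $\dim B$. As $M\neq0$, we have
$\dim I<\dim B$. Therefore $I=0$ and $M=C$.

(2) Put $M=C^*\hit z$. Then $z\in M$, and $\Delta(M)\subseteq M\ot C$ by coassociativity.
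By (1), it suffices to show that $M$ is a $T$-submodule. Write $tz=\chi(t)z$ for $t\in T$, and put
$t'=\chi(t_{(1)})S^{-1}(t_{(2)})$. Then
\begin{eqnarray*}
tz_{(1)}\ot z_{(2)}&=&t_{(1)}z_{(1)}\ot S^{-1}(t_{(3)})t_{(2)}z_{(2)}\\
&=&(t_{(1)}z)_{(1)}\ot S^{-1}(t_{(2)})(t_{(1)}z)_{(2)}\ =\ z_{(1)}\ot t'z_{(2)}.
\end{eqnarray*}
For $b\in C^*$, it follows that $t(b\hit z)=b'\hit z$, where $b'(c)=b(t'c)$.
\end{proof}

\subsubsection*{The lattice $Xf(Y)$}
Let $X$ and $Y$ be finite Hopf $\Oo$-algebras, and let $f:Y_K\to X_K$ be a morphism of Hopf
algebras over $K$. Consider
$$Z=Xf(Y),$$
the $\Oo$-span in $X_K$ of the elements $xf(y)$, with $x\in X$ and $y\in Y$. It is finitely
generated and contains $X$, so it is a lattice in $X_K$. Both $Z^*$ and $X^*$ will be viewed as
lattices in the dual space of $X_K$; then $Z^*\subseteq X^*$. Choose $\Lambda_Z$ and
$c\in\Oo\setminus\{0\}$ such that
\begin{equation}\label{eq:c}
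Z\cap K\Lambda_X=\Oo\Lambda_Z,\qquad \Lambda_X=c\Lambda_Z.
\end{equation}

\begin{proposition}\label{pr:Z}
$Z$ is an $\Oo$-coalgebra, and $Z=Z^*\hit\Lambda_Z$.
\end{proposition}

\begin{proof}
For $x\in X$ and $y\in Y$, we have
$$\Delta(xf(y))=x_{(1)}f(y_{(1)})\ot x_{(2)}f(y_{(2)})\in Z\ot Z$$
and $\epsilon(xf(y))=\epsilon(x)\epsilon(y)\in\Oo$. So $Z$ is an $\Oo$-coalgebra.

The finite Hopf $\Oo$-algebra $T=X\ot Y^{\rm op}$ acts on $Z$ from the left by
$$(x\ot y)z=xzf(y).$$
This makes $Z$ a left $T$-module coalgebra, and $t\mapsto t1$ is a surjective morphism $T\to Z$
of left $T$-module coalgebras. The same is true for its reduction $\ol{T}\to\ol{Z}$.

Since $K\Lambda_X$ is a two-sided ideal of $X_K$, the module $\Oo\Lambda_Z$ is stable under $T$.
By (\ref{eq:c}), we have $\Lambda_Z\notin\pi Z$. Hence the image $z$ of $\Lambda_Z$ in $\ol{Z}$
spans a one-dimensional $\ol{T}$-submodule. By Lemma~\ref{le:gen}, every element of $\ol{Z}$ is of
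the form $b\hit z$, with $b$ a linear form on $\ol{Z}$. As $Z$ is free, $b$ lifts to $Z^*$.
Thus $Z=(Z^*\hit\Lambda_Z)+\pi Z$, and Nakayama's Lemma completes the proof.
\end{proof}

For $Y=\Oo$ we recover the well-known equality $X=X^*\hit\Lambda_X$. Comparing the two equalities,
we can read off the position of $Z$ relative to $X$ from the single number $c$. For nested Hopf
orders, the comparison of orders through their integrals goes back to Larson \cite{L1,L2}.

\begin{proposition}\label{pr:index}
The annihilator of $Z/X$ is $c\Oo$, and $\dd(X)\subseteq c\Oo$. If $X$ has rank $N$, then $Z/X$ has
length $Nv(c)/2$.
\end{proposition}

\begin{proof}
By Proposition~\ref{pr:Z},
$$cZ=Z^*\hit\Lambda_X\subseteq X^*\hit\Lambda_X=X.$$
Conversely, if $aZ\subseteq X$, then $a\Lambda_Z\in\Oo\Lambda_X$, so $a\in c\Oo$. Since
$\epsilon(Z)\subseteq\Oo$, we have $\epsilon(\Lambda_X)=c\,\epsilon(\Lambda_Z)\in c\Oo$.

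The map $b\mapsto b\hit\Lambda_X$ is a surjection $X^*\to X$ between free modules of the same rank,
hence an isomorphism. It sends $Z^*$ onto $cZ$. So $X/cZ$, $X^*/Z^*$ and $Z/X$ have the same
length. The lengths of $X/cZ$ and $Z/X$ add up to the length of $Z/cZ$, which is $Nv(c)$.
\end{proof}

\section{Denominators}\label{se:2}

\begin{theorem}\label{th:main}
Let $X$ and $Y$ be finite Hopf $\Oo$-algebras. For every morphism $f:Y_K\to X_K$ of Hopf algebras
over $K$, we have
$$\bigl(\dd(X)+\dd(Y^*)\bigr)f(Y)\subseteq X.$$
\end{theorem}

\begin{proof}
As $f(Y)\subseteq Z$, Proposition~\ref{pr:index} gives $\dd(X)f(Y)\subseteq cZ\subseteq X$.
Applying this to the transpose $f^*:(X^*)_K\to(Y^*)_K$, we find that
$\dd(Y^*)f^*(X^*)\subseteq Y^*$. This means that $b(af(y))\in\Oo$ for all $a\in\dd(Y^*)$,
$b\in X^*$ and $y\in Y$. Hence $\dd(Y^*)f(Y)\subseteq X$.
\end{proof}

The definition of $\dd(X)$ also makes sense for a finitely generated projective Hopf algebra
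over a Dedekind domain, and it commutes with localization.

\begin{corollary}\label{co:window}
Let $R$ be a Dedekind domain, $H$ a semisimple Hopf algebra of dimension $N$ over its field of
fractions, and $X$ a Hopf order of $H$ over $R$. Then every Hopf order $Y$ of $H$ over $R$
satisfies
$$\dd(X^*)X\subseteq Y\subseteq\dd(X)^{-1}X.$$
In characteristic zero, $\dd(X)\dd(X^*)=NR$, and in particular $NY\subseteq X$.
\end{corollary}

\begin{proof}
We may localize, and assume that $R=\Oo$. The two inclusions follow from Theorem~\ref{th:main},
applied to the identity of $H$, first as a map $X_K\to Y_K$ and then as a map $Y_K\to X_K$.

In characteristic zero, $H^*$ is semisimple and $S^2={\rm id}$, by the theorems of Larson and
Radford \cite{LR1,LR2}. In particular, $\Lambda=\Lambda_X$ and $\lambda=\Lambda_{X^*}$ are
two-sided integrals, and the trace formula of \cite{LR1} reads
$$\epsilon(\Lambda)\lambda(1)={\rm Tr}(S^2)\lambda(\Lambda)=N\lambda(\Lambda).$$
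The isomorphism $X^*\to X$, $b\mapsto b\hit\Lambda$, sends $\lambda$ to $\lambda(\Lambda)1$. Since
$\lambda\notin\pi X^*$, it follows that $\lambda(\Lambda)$ is a unit.
\end{proof}

Over a ring of algebraic integers, the quotient $\dd(X)^{-1}X/\dd(X^*)X$ is finite. So the
finiteness theorem of \cite{CM2,M} is a consequence of Corollary~\ref{co:window}.

\begin{example}\label{ex:sharp}
The estimate cannot be improved. Let $G$ be an abelian group of order $N$, and assume that $K$ has
characteristic zero and contains the $N$-th roots of unity. Let $X=\Oo G$, and let $Y$ be the span
of the primitive idempotents of $KG$. Then $Y^*$ is the group algebra of the character group of
$G$, so $\dd(X)=\dd(Y^*)=N\Oo$. The idempotent $e=N^{-1}\sum_{g\in G}g$ lies in $Y$, and $ae\in X$
if and only if $a\in N\Oo$.
\end{example}

\begin{example}\label{ex:heis}
The product $XY$ cannot be replaced by the ring that it generates. Assume that $K$ has
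characteristic zero and contains the $p$-th roots of unity, where $p={\rm char}(k)>0$. Let $G$ be
the group of upper unitriangular $3\times3$ matrices over $\mathbb{F}_p$, with its standard
generators $x,y$ of order $p$, and $z=[x,y]$. The subgroup $A=\langle x,z\rangle$ is abelian and
normal. The span $M$ of the primitive idempotents of $KA$ is a Hopf order of $KA$ which is stable
under conjugation by $y$. Hence $X=\bigoplus_{i=0}^{p-1}My^i$ is a Hopf order of $KG$. It contains
$e_x=p^{-1}\sum_i x^i$. Exchanging $x$ and $y$, we obtain a Hopf order $Y$ containing
$e_y=p^{-1}\sum_j y^j$.

An irreducible character $\chi$ of degree $p$ vanishes outside $\langle z\rangle$, so
$\chi(e_xe_y)=1/p$. Therefore $e_xe_y$ is not integral over $\Oo$. No order of $KG$ contains both
$X$ and $Y$, and $KG$ has no largest Hopf order.\end{example}

\section{Semisimple reduction}\label{se:3}
We now consider the situation where the ideal in Theorem~\ref{th:main} is the unit ideal. For
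lifts of semisimple and cosemisimple Hopf algebras, the next statement is Etingof's integrality
theorem \cite{E}.

\begin{theorem}\label{th:neron}
Let $X$ and $Y$ be finite Hopf $\Oo$-algebras. Assume that $\ol{X}$ is semisimple, or that $\ol{Y}$
is cosemisimple. Then extension of scalars is a bijection
$$\Hom_{\rm Hopf}(Y,X)\longrightarrow\Hom_{\rm Hopf}(Y_K,X_K).$$
\end{theorem}

\begin{proof}
The map is injective because $X$ is torsion-free. By assumption, $\dd(X)=\Oo$ or $\dd(Y^*)=\Oo$.
So the map is surjective, by Theorem~\ref{th:main}.
\end{proof}

\begin{corollary}\label{co:largest}
Let $X$ be a Hopf order of a finite dimensional Hopf algebra $H$ over $K$.
\begin{enumerate}
\item If $\ol{X}$ is semisimple, then $X$ contains every Hopf order of $H$.
\item If $\ol{X}$ is cosemisimple, then $X$ is contained in every Hopf order of $H$.
\item Two finite Hopf $\Oo$-algebras with semisimple reductions are isomorphic as soon as their
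generic fibres are isomorphic. The same holds for cosemisimple reductions.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) and (2), apply Theorem~\ref{th:neron} to the identity of $H$. For (3), apply it to an
isomorphism between the generic fibres, and to its inverse.
\end{proof}

\subsubsection*{Uniqueness of the Hopf order}
The theory of Hopf orders in a group algebra $KG$ is governed by the normal $p$-subgroups of $G$,
where $p={\rm char}(k)$; see \cite{L2}. The largest such subgroup $O_p(G)$ is the intersection of
the kernels of the simple $kG$-modules. It is trivial if and only if the function algebra $k^G$ is
generated by its coradical. The latter condition makes sense for every Hopf algebra.

\begin{theorem}\label{th:unique}
Let $X$ be a Hopf order of $H$. Assume that $\ol{X}$ is semisimple, and generated as an algebra by
its coradical. Then $X$ is the only Hopf order of $H$, and $X^*$ is the only Hopf order of $H^*$.
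\end{theorem}

\begin{proof}
Let $Y$ be a Hopf order of $H$. By Corollary~\ref{co:largest}, we have $Y\subseteq X$. Choose a
basis $x_1,\ldots,x_N$ of $X$ and integers $n_i\geq0$ such that the elements $\pi^{n_i}x_i$ form a
basis of $Y$. Let $F_n\subseteq\ol{X}$ be the span of the images of the $x_i$ with $n_i\leq n$.
Write
$$\Delta(x_i)=\sum_{j,l}a_i^{jl}\,x_j\ot x_l,\qquad a_i^{jl}\in\Oo.$$
From $\Delta(Y)\subseteq Y\ot Y$, we obtain $v(a_i^{jl})\geq n_j+n_l-n_i$. So $a_i^{jl}$ vanishes
in $k$ if $n_j+n_l>n_i$, and
$$\Delta(F_n)\subseteq\sum_{r=0}^nF_r\ot F_{n-r}.$$
The lowest term of an exhaustive coalgebra filtration contains the coradical
\cite[Lemma 5.3.4]{Mo}. Moreover $F_0$ is a subalgebra, since it is the image of $Y$ in $\ol{X}$.
Hence $F_0=\ol{X}$, and $Y=X$ by Nakayama's Lemma. The statement about $H^*$ follows by duality.
\end{proof}

\begin{example}
Assume that $k$ has characteristic $p>0$. Let $Q$ be a group of order prime to $p$, acting by
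automorphisms on a finite group $G$ of order divisible by $p$. Let $X=\Oo^G\#\Oo Q$ be the smash
product, with the tensor product coalgebra structure. If $\delta_1$ is the characteristic function
of $1\in G$, then $\sum_{q\in Q}\delta_1\#q$ is an integral with counit $|Q|$. So $\ol{X}$ is
semisimple. It is not cosemisimple, and it is neither commutative nor cocommutative if $G$ is
nonabelian and the action is nontrivial.

By Corollary~\ref{co:largest}, $X$ is the largest Hopf order of $K^G\#KQ$. If $O_p(G)=1$, then it is
the only one, by Theorem~\ref{th:unique}. Both statements hold however ramified $\Oo$ may be.
\end{example}

\begin{remark}
For $\Oo=k[[t]]$, Corollary~\ref{co:largest} says that a formal one-parameter family of semisimple
Hopf algebras has at most one semisimple limit. Our method does not show that such a limit exists
after a finite extension of $k((t))$. Nor does it extend to all semisimple Hopf algebras the
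theorem of Raynaud \cite{R} that a commutative and cocommutative Hopf algebra has at most one Hopf
order when $\Oo$ has mixed characteristic and $v(p)<p-1$.
\end{remark}

\end{document}
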